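\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}

\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}
\newcommand{\A}{{\cal A}}
\newcommand{\Lc}{{\cal L}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\Nc}{{\cal N}}
\newcommand{\Br}{{\cal B}}
\newcommand{\EW}{{\rm EW}}

\begin{document}

\title{The electroweak amplitude of the penguin-induced $B\to\pi\phi$ decay
from $B\to\pi\ell^+\ell^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We relate the penguin-induced decay $B^-\to\pi^-\phi$ to the semileptonic
decay $B^-\to\pi^-\ell^+\ell^-$. The sum of all diagrams in which the $\phi$
is produced by a photon, a $Z$, or a $W$ pair alone is proportional to
$f_\phi[\V-2(1+\delta)\A]$. Here $\V$ and $\A$ are the vector and axial-vector
semileptonic amplitudes at $q^2=M_\phi^2$, and $\delta\simeq0.04$ is given in
closed form. The relation holds to all orders in the strong interactions of the
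$B\to\pi$ transition and uses no heavy-quark expansion. The remaining
electroweak diagrams begin at order $\alpha\alpha_s^2$ and are suppressed by
$1/N_c^2$. The result completes the ${\cal O}(\alpha\alpha_s)$ calculation of
the decay, gives a sharp bound on the electroweak rate in terms of the dilepton
spectrum, and contains a color-allowed tree term absent from earlier analyses.
By itself the electroweak amplitude gives a branching ratio of
$(3.0\pm0.6)\times10^{-9}$ and an estimated CP asymmetry of $-(10\pm5)\%$,
opposite in sign to the perturbative prediction of $16\%$. The purely gluonic
amplitude, which includes $\omega$--$\phi$ mixing, must be added to it and is
not calculated here.
\end{abstract}

\maketitle

\section{Introduction}

Rare nonleptonic $B$ decays test the flavor-changing neutral currents of the
standard model, but only as far as their hadronic matrix elements are
understood. Channels in which a selection rule suppresses the QCD penguin are
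therefore of special interest. For charged $B$ mesons they also give access to
the direct CP asymmetry
\begin{equation}
a_{\rm CP}=\frac{\Gamma(B^-\to f)-\Gamma(B^+\to\bar f)}
{\Gamma(B^-\to f)+\Gamma(B^+\to\bar f)}\;,
\end{equation}
whose strong phase can be supplied by on-shell quarks in a penguin
loop~\cite{BSS}.

The decay $B^-\to\pi^-\phi$ is the standard example. A single gluon cannot
create the color-singlet $s\bar s$ pair, and Fleischer pointed out the
resulting importance of the electroweak (EW) penguins~\cite{Fl}. Meli\'c
studied the decay at order $\alpha\alpha_s$ in the modified perturbative
approach~\cite{Me}. That work found a branching ratio of
$(4.4\text{--}8.5)\times10^{-9}$ and $a_{\rm CP}=16\%$, against $-1.9\%$ in
naive factorization.

Later calculations used QCD factorization~\cite{BEY,BN,LLW}. Beneke and
Neubert included, at lowest order, the conversion into the meson of a photon
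from a quark loop or from the dipole operator~\cite{BN}. This mechanism was
studied further for two vector mesons in Refs.~\cite{BRY,BBK}. Gronau and
Rosner showed that $\omega$--$\phi$ mixing is likely to give the largest part
of the rate~\cite{GR}. Including it, Li, L\"u, and Wang obtained a branching
ratio of $3.2\times10^{-8}$ and $a_{\rm CP}=-8\%$, with no asymmetry in the
absence of mixing~\cite{LLW}. These calculations treat the EW amplitude
operator by operator and keep only part of the terms of order $\alpha$ and
$\alpha\alpha_s$. To our knowledge, none contains the color-allowed tree
transition in which the spectator quark radiates the photon.

Much more is known about $B\to\pi\ell^+\ell^-$. Its amplitude has been
calculated with two-loop matrix elements, spectator scattering, and weak
annihilation~\cite{BFS,HKX,HWZ}, and has been studied with dispersion
relations~\cite{HKR}. Its spectrum has been measured~\cite{LHCb15,LHCb26}.

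Our aim is to express the EW amplitude of $B\to\pi\phi$ through this
semileptonic amplitude. It is familiar that one $Z$ penguin feeds the Wilson
coefficients of both kinds of decay~\cite{HSV}. Photon conversion into the
$\phi$ has also been estimated for $B\to J/\psi\,\phi$~\cite{LC}. The new
result, Eq.~(\ref{eq:main}), relates the complete hadronic amplitudes,
including their long-distance and power-suppressed parts. It needs no wave
functions, and the diagrams it omits are classified to all orders.

The paper is organized as follows. In Sec.~II we describe the semileptonic
amplitude and classify the nonleptonic diagrams. In Sec.~III we derive the
relation and its consequences for the rate and the CP asymmetry. The hadronic
input is discussed in Sec.~IV and the numerical results in Sec.~V. We conclude
in Sec.~VI. The appendices contain the correction to the $W$ box and a
renormalization-group check.

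\section{Framework for calculating the $B^-\to\pi^-\phi$ decay}

We keep terms of order $G_F$ and $G_F\alpha$, where $\alpha$ stands for any EW
coupling. We neglect $m_b^2/M_W^2$ and $|V_{ts}|^2$ against unity. The
argument applies to $B=B^-,\bar B^0$ and to any hadronic state $X$ without
strange valence quarks. We write
\begin{equation}
\lambda_p=V_{pd}^*V_{pb}\;,\qquad \xi=\frac{\lambda_u}{\lambda_t}\;,\qquad
\Nc=\frac{G_F\alpha}{2\sqrt2\,\pi}\;,\qquad s_W=\sin\theta_W\;.
\end{equation}

\subsection{The semileptonic amplitude}

Consider first a pair of massless colorless fermions, with charge $e_f$, weak
isospin $T_3=\pm1/2$, and total momentum $q$. At order $G_F\alpha$ the pair is
joined to the hadrons by one photon, one $Z$, or two $W$ bosons. The photon
couples to $e_f$. The $Z$ couples to a combination of $e_f$ and the
left-handed isospin current. The $W$ box is a left-handed contact interaction
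that depends only on $T_3$. Hence
\begin{equation}
\M(B\to Xf\bar f)=\Nc\left[e_f\,\Pc^\mu\,\bar u\gamma_\mu v
+\Lc_\pm^\mu\,\bar u\gamma_\mu(1-\gamma_5)v\right].
\label{eq:ff}
\end{equation}
The left-handed terms are of short-distance origin~\cite{BBL}:
\begin{equation}
\Lc_-^\mu=\lambda_t\frac{Y_t}{s_W^2}h^\mu\;,\qquad
\Lc_+^\mu=-\lambda_t\frac{X_t}{s_W^2}h^\mu\;,\qquad
h^\mu=\langle X|\bar d\gamma^\mu(1-\gamma_5)b|B\rangle\;.
\label{eq:L}
\end{equation}
At lowest order $Y_t=C_0-B_0$ and $X_t=C_0-4B_0$. Here $C_0$ is the Inami--Lim
function of the $Z$ penguin, and
\begin{equation}
B_0=\frac14\left[\frac{x_t}{1-x_t}+\frac{x_t\ln x_t}{(x_t-1)^2}\right],
\qquad x_t=\frac{m_t^2}{M_W^2}\;,
\end{equation}
is that of the box. The vector $\Pc^\mu$ contains the full $B\to X\gamma^*$
amplitude and the part of the $Z$ exchange proportional to $e_f$. We shall not
need its form.

For a charged lepton, the coefficients of $\bar u\gamma_\mu v$ and
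$\bar u\gamma_\mu\gamma_5v$ in Eq.~(\ref{eq:ff}) are $\Nc\V^\mu$ and
$\Nc\A^\mu$, with
\begin{equation}
\V^\mu=\Lc_-^\mu-\Pc^\mu\;,\qquad \A^\mu=-\Lc_-^\mu\;.
\label{eq:VA}
\end{equation}
For $B^-(p)\to\pi^-$ we drop terms proportional to $q^\mu$ and write, as in
Refs.~\cite{BFS,HKX},
\begin{equation}
\V^\mu=2p^\mu f_+\lambda_t\left[C_t(q^2)+\xi\,C_u(q^2)\right],\qquad
\A^\mu=2p^\mu f_+\lambda_t\,C_{10}\;.
\label{eq:CtCu}
\end{equation}
Here $f_+(q^2)$ is the $B\to\pi$ form factor and $C_{10}=-Y_t/s_W^2$. The
functions $C_t$ and $C_u$ contain the coefficient $C_9$ and all photon-mediated
matrix elements. Current conservation makes the $B\to\pi\gamma^*$ vertex
proportional to $q^2p^\mu-(p\cdot q)q^\mu$, so they have no pole at $q^2=0$.

\subsection{Classification of the nonleptonic diagrams}

We define $\M(B\to X\phi)$ by the residue at the $\phi$ pole of the Green
function of $J^\mu=\bar s\gamma^\mu s$ with interpolating fields for $B$ and
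$X$. The quark line through $J^\mu$ can join a valence line only through a
further weak flavor transition. This costs a factor $|V_{ts}|^2$ or a light
mass squared over $M_W^2$, which we neglect. The line is therefore a closed
loop, denoted by $L$.

We call a diagram \emph{reducible} if cutting one photon line, one $Z$ line,
or two $W$ lines separates $J^\mu$ from $B$ and $X$. Such diagrams are of
order $G_F\alpha$. We decompose the amplitude as
\begin{equation}
\M=\M_\EW+\Delta\M+\M_g\;.
\label{eq:split}
\end{equation}
The first term is the sum of the reducible diagrams. The second and third are
the sums of the irreducible diagrams of order $G_F\alpha$ and $G_F$,
respectively. They have the following properties:
\begin{enumerate}
\item[(i)] $\Delta\M$ begins at order $\alpha_s^2$.
\item[(ii)] At fixed $\alpha_sN_c$, the diagrams of $\Delta\M$ are suppressed
by $1/N_c^2$ relative to reducible diagrams with the same valence lines.
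\item[(iii)] $\M_g$ begins at order $\alpha_s^3$.
\end{enumerate}

To show this, let $K$ be the part of a diagram that is connected to $L$ by
quark and gluon lines. Suppose that $K$ contains no valence line. Then only EW
bosons tie it to the remainder. A single $W$ is forbidden by charge
conservation, and the $b\to d$ transition itself requires a $W$. At order
$G_F\alpha$ the link must therefore be one photon, one $Z$, or the two $W$
bosons that also mediate the transition. The diagram is then reducible. It
follows that in every irreducible diagram gluons join $L$ to a valence line.

At order $\alpha_s$ this connection is a single gluon, and the color trace
around $L$ is ${\rm Tr}\,T^a=0$. This gives (i).

A planar surface with $b$ quark boundaries scales as $N_c^{2-b}$~\cite{tH}.
Joining the disk bounded by $L$ to such a surface replaces
$N_c\cdot N_c^{2-b}$ by $N_c^{1-b}$. This gives (ii).

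In $\M_g$ only gluons are attached to $L$, and through order $\alpha_s^2$ at
most two of them leave it. One gluon is excluded by color. Two gluons in a
color singlet are even under charge conjugation, whereas $J^\mu$ is odd. This
gives (iii), the familiar three-gluon rule.

Thus $\M_\EW$ is the entire amplitude through order $\alpha\alpha_s$. Property
(iii) does not imply that $\M_g$ is small, since its gluons may be soft. We
return to this in Sec.~V.

One point requires care. The function $\Pc^\mu(q^2)$ itself has a $\phi$ pole,
with residue proportional to $\M_g$. In the Green function this produces a
double pole, which is the one-photon shift of the $\phi$ mass, together with
single-pole terms of order $\alpha\M_g$. We assign the latter to $\Delta\M$,
in agreement with (i). In the following, $\Pc^\mu$ and $\V^\mu$ at
$q^2=M_\phi^2$ are understood with the $\phi$ pole subtracted. They describe
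the continuum under the narrow $\phi$ peak of the dilepton spectrum.

\section{Calculation of the $B^-\to\pi^-\phi$ decay}

Cut a reducible diagram. The part containing $B$ and $X$ is the corresponding
part of a diagram for Eq.~(\ref{eq:ff}), with all its gluons and quark loops.
The part containing $J^\mu$ is a Green function of pure QCD. The two parts can
be summed independently.

For photon and $Z$ exchange, the second part gives the matrix elements
\begin{equation}
\langle\phi(q,\epsilon)|\bar q\gamma^\mu q|0\rangle
=f_qM_\phi\,\epsilon^{*\mu}\;.
\end{equation}
The axial currents do not contribute, by parity. We set $f_u=f_d\equiv f_n$,
neglect the heavy-flavor content of the $\phi$, and define
$f_\phi=f_s-f_n$. Then $\sum_qe_qf_q=-f_\phi/3$, and $f_\phi$ is measured
directly:
\begin{equation}
\Gamma(\phi\to e^+e^-)=\frac{4\pi\alpha^2f_\phi^2}{27M_\phi}\;.
\end{equation}

For $W$-pair exchange, the second part contains two charged currents at a
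distance of order $1/M_W$. Their product reduces to a left-handed quark
current, as it does for leptons. The only difference is a short-distance gluon
correction on the quark line, derived in Appendix~A. For down-type quarks it
amounts to
\begin{equation}
B_0\to B_0\left(1+\frac{\alpha_s(M_W)}{\pi}\right).
\label{eq:box}
\end{equation}

Adding the three exchanges, and dropping the product of the two small
corrections $f_n$ and $\alpha_s(M_W)$, we obtain
\begin{equation}
\M_\EW=\Nc M_\phi\epsilon^*_\mu\left[-\frac{f_\phi}{3}\Pc^\mu
+(f_s+f_n)\Lc_-^\mu+f_n\Lc_+^\mu
-f_\phi\frac{\alpha_s}{\pi}\frac{\lambda_tB_0}{s_W^2}h^\mu\right].
\end{equation}
Now $f_s+f_n=f_\phi+2f_n$, and Eq.~(\ref{eq:VA}) gives
$\Lc_-^\mu-\Pc^\mu/3=(\V^\mu-2\A^\mu)/3$. By Eq.~(\ref{eq:L}), the remaining
terms are proportional to $\A^\mu$. Our main result is therefore
\begin{equation}
\boxed{\;\M_\EW(B\to X\phi)=\frac{\Nc}{3}\,f_\phi M_\phi\,\epsilon^*_\mu
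\left[\V^\mu-2(1+\delta)\A^\mu\right]_{q^2=M_\phi^2}\;}
\label{eq:main}
\end{equation}
with
\begin{equation}
\delta=\frac{3}{2Y_t}\left[-\frac{\alpha_s(M_W)}{\pi}B_0
+\frac{f_n}{f_\phi}\,(2Y_t-X_t)\right].
\label{eq:delta}
\end{equation}
The only expansion in the strong coupling is the one in $\delta$, at the scale
$M_W$. No expansion in $1/m_b$ has been made. Since $\V^\mu$ and $\A^\mu$ are
physical amplitudes, the result does not depend on a renormalization scale or
scheme.

As a check, consider the Wilson coefficients $c_k$ of the four-quark penguin
operators at the weak scale. Without QCD corrections they are~\cite{BBL}
\begin{equation}
c_3=\frac{\alpha}{6\pi}\frac{2B_0+C_0}{s_W^2}\;,\quad
c_7=\frac{\alpha}{6\pi}(4C_0+\tilde D_0)\;,\quad
c_9=c_7+\frac{\alpha}{6\pi}\frac{10B_0-4C_0}{s_W^2}\;,
\end{equation}
where $\tilde D_0$ is the photon-penguin function. The semileptonic
coefficient is $C_9=Y_t/s_W^2-4C_0-\tilde D_0$. The combination that produces
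an $s\bar s$ vector current is
\begin{equation}
c_3-\frac{c_7+c_9}{2}
=\frac{\alpha}{6\pi}\left[\frac{3Y_t}{s_W^2}-4C_0-\tilde D_0\right]
=\frac{\alpha}{6\pi}\,(C_9-2C_{10})\;,
\end{equation}
in agreement with Eq.~(\ref{eq:main}). Note that the term of order $\alpha$ in
the QCD-penguin coefficient $c_3$ belongs to $\M_\EW$.

We turn to the rate. Summing over lepton spins and integrating over lepton
angles turns the product of two vector currents, or of two axial currents,
into
\begin{equation}
\frac{q_\mu q_\nu-q^2g_{\mu\nu}}{6\pi}
=\frac{q^2}{6\pi}\sum_\epsilon\epsilon^*_\mu\epsilon_\nu\;.
\end{equation}
Their interference integrates to zero. The phase space supplies a further
factor $dq^2/2\pi$, and the hadronic phase space is the same in both decays.
Let $\|\V\|^2$ denote $\sum_\epsilon|\epsilon^*\!\cdot\V|^2$, summed over the
states of $X$. The rate due to $\M_\EW$ alone is then
\begin{equation}
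\Gamma_\EW(B\to X\phi)=\frac{4\pi^2}{3}f_\phi^2\,R\,
\left.\frac{d\Gamma(B\to X\ell^+\ell^-)}{dq^2}\right|_{M_\phi^2},\qquad
R=\frac{\|\V-2(1+\delta)\A\|^2}{\|\V\|^2+\|\A\|^2}\;.
\label{eq:rate}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
R\le1+4|1+\delta|^2\;,
\label{eq:bound}
\end{equation}
with equality for $\A=-2(1+\delta)^*\V$. The bound involves no form factor and
no CKM element. It holds for each charge of the $B$ meson and for the CP
average.

The derivation used only the couplings of the exchanged bosons to the light
fermions. It therefore remains valid for new $b\to dZ$ or $b\to d\gamma$
couplings of either chirality, apart from a change in the small term
$\delta\A$.

For $X=\pi^-$ we insert Eq.~(\ref{eq:CtCu}) and define
\begin{equation}
U=C_t(M_\phi^2)-2(1+\delta)C_{10}\;.
\end{equation}
With $r=M_\phi/M_B$ and the pion mass neglected,
$|2M_\phi\,\epsilon^*\!\cdot p|=M_B^2(1-r^2)$. Hence
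\begin{equation}
\Gamma_\EW(B^-\to\pi^-\phi)=
\frac{G_F^2\alpha^2|\lambda_t|^2M_B^3}{1152\,\pi^3}\,
(1-r^2)^3f_\phi^2f_+^2\,|U+\xi C_u|^2\;.
\label{eq:ratepi}
\end{equation}
The $B^+$ rate follows from $\xi\to\xi^*$, and the corresponding asymmetry is
\begin{equation}
a_\EW=\frac{-2\,{\rm Im}\,\xi\;{\rm Im}(C_uU^*)}
{|U|^2+|\xi C_u|^2+2\,{\rm Re}\,\xi\;{\rm Re}(C_uU^*)}\;.
\label{eq:aEW}
\end{equation}
The semileptonic asymmetry $a_{\ell\ell}$ has the same form, with $C_t$ in
place of $U$ and with $C_{10}^2$ added to the denominator. If $C_t$ and
$\delta$ are real, which is a good approximation, $C_u$ cancels in the ratio
of the numerators and
\begin{equation}
a_\EW=\frac{U}{C_t\,\bar R}\;a_{\ell\ell}(M_\phi^2)\;.
\label{eq:arel}
\end{equation}
Here $\bar R$ is the ratio in Eq.~(\ref{eq:rate}) formed from CP-averaged
rates.

In Ref.~\cite{Me} the large positive asymmetry was attributed to on-shell
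partons in the factorizable amplitude. That amplitude is the form factor
$f_+(M_\phi^2)$. It is real, because $M_\phi^2$ lies below the $B\pi$
threshold, and it has dropped out of Eq.~(\ref{eq:aEW}). The asymmetry is
instead governed by the absorptive part of $C_u$.

\section{Hadronic input at the $\phi$ mass}

The results so far are free of hadronic models. To obtain numbers without
dilepton data we need $C_t$ and $C_u$ at $q^2=1.04$~GeV$^2$.

The function $C_t$ is dominated by short distances. The ${\cal O}(\alpha_s)$
calculation of Ref.~\cite{HKX} gives $C_t=3.95-0.06i$ at $q^2=2$~GeV$^2$ and
$3.97+0.03i$ at $5$~GeV$^2$, together with $C_{10}=-4.245$. We take
\begin{equation}
C_t(M_\phi^2)=3.95\pm0.30\;,
\end{equation}
where the error is meant to cover the extrapolation and the long-distance
terms.

The function $C_u$ contains the up- and charm-quark loops that were kept in
earlier work on $B\to\pi\phi$. These carry a color-suppressed coefficient. It
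also contains the color-allowed transition $b\bar u\to d\bar u$, with the
photon radiated by the spectator. At leading power this term is known from the
semileptonic decay~\cite{BFS,HKX}:
\begin{equation}
C_u^{\rm ann}(q^2)=-\frac{8\pi^2e_u\,a_1f_Bf_\pi}{M_Bf_+}
\int_0^\infty\frac{d\omega\;\phi_B^-(\omega)}{\omega-q^2/M_B-i0}\;.
\label{eq:ann}
\end{equation}
Here $a_1\simeq1$, $e_u=2/3$, and $\phi_B^-$ is a light-cone distribution
amplitude of the $B$ meson. By Eq.~(\ref{eq:main}), this term is present in
$B^-\to\pi^-\phi$ at order $\alpha\alpha_s^0$, without power suppression.

We use $\phi_B^-=e^{-\omega/\omega_0}/\omega_0$ with $\omega_0=0.485$~GeV, as
in Ref.~\cite{HKX}, and $f_B=0.19$~GeV, $f_\pi=0.13$~GeV, $f_+=0.26$. This
gives $C_u^{\rm ann}(M_\phi^2)=0.2-4.1i$. For comparison, the up-quark loop
gives ${\rm Im}\,C_u=-(4\pi/9)(3\bar c_1+\bar c_2)=-0.25$ with the
coefficients of Ref.~\cite{Me}.

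Equation~(\ref{eq:ann}) describes only an average over the hadronic spectrum.
The $\phi$ mass lies in the dip between the $\rho$ and its excitations, so we
expect it to overestimate the absorptive part. We therefore use a resonance
estimate, in the spirit of Refs.~\cite{BBK,HKR}. For $V=\rho^0,\omega$ we
write the tree amplitude and the electromagnetic coupling as
\begin{equation}
\M(B^-\to\pi^-V)=-\frac{G_F}{\sqrt2}\lambda_u\,t_V\,
2M_V\epsilon^*\!\cdot p\;,\qquad
\langle V|j^\mu_{\rm em}|0\rangle=F_VM_V\epsilon^{*\mu}\;.
\end{equation}
In factorization $F_Vt_V$ is positive for both mesons. The amplitude for
$V\to\ell^+\ell^-$ is $-4\pi\alpha(F_V/M_V)\,\epsilon^\mu\bar u\gamma_\mu v$.
Joining the two amplitudes by the $V$ propagator and comparing with
Eq.~(\ref{eq:CtCu}), we find
\begin{equation}
C_u^{\rm res}(q^2)=-\frac{8\pi^2}{f_+}\sum_V\frac{F_Vt_V}{D_V(q^2)}\;,\qquad
D_V=M_V^2-q^2-i\sqrt{q^2}\,\Gamma_V(q^2)\;.
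\end{equation}
This expression includes both the color-allowed and the color-suppressed tree
contributions.

The leptonic widths give $F_\rho=0.156$~GeV and $F_\omega=0.047$~GeV. The
branching ratios for $\pi^-\rho^0$ and $\pi^-\omega$ are $8.3\times10^{-6}$
and $6.9\times10^{-6}$~\cite{PDG}. Treating these decays as tree dominated,
with $|\lambda_u|=3.63\times10^{-3}$, we get $t_\rho=0.037$~GeV and
$t_\omega=0.034$~GeV. A $P$-wave width for the $\rho$ and a narrow $\omega$
give $D_\rho=(-0.438-0.219i)$~GeV$^2$ and $D_\omega=-0.427$~GeV$^2$. Then
\begin{equation}
C_u^{\rm res}(M_\phi^2)=4.3-1.6i\;.
\end{equation}

States above the $\phi$ mainly affect the real part, which they reduce if they
are dual to Eq.~(\ref{eq:ann}). We adopt
\begin{equation}
{\rm Re}\,C_u=2\pm2\;,\qquad {\rm Im}\,C_u=-1.6\pm0.7\;.
\label{eq:Cu}
\end{equation}
The second error allows for the $3\pi$ and $4\pi$ channels, the $\rho$ line
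shape, and small phases and penguin terms in $t_V$. Equation~(\ref{eq:Cu}) is
a model estimate. The quark-level and resonance treatments agree on the sign
of ${\rm Im}\,C_u$, and both make it several times larger than the loop term.

\section{Numerical results and discussions}

We use the following inputs:
\begin{gather}
\xi=0.012-0.423i\;,\qquad |\lambda_t|=(8.57\pm0.17)\times10^{-3}\;,\qquad
\alpha=1/133\;,\nonumber\\
f_\phi=(0.228\pm0.004)~{\rm GeV}\;,\qquad f_+(M_\phi^2)=0.26\pm0.02\;,\qquad
\tau_{B^-}=1.638~{\rm ps}\;.
\end{gather}
The value of $\xi$ corresponds to $\bar\rho=0.159$ and $\bar\eta=0.352$. In
Eq.~(\ref{eq:delta}) we take $B_0=-0.180$, $Y_t=0.95$, $X_t=1.47$, and
$\alpha_s/\pi=0.037$. An $\omega$--$\phi$ mixing angle of about
$3.3^\circ$~\cite{GR} suggests $f_n/f_\phi=0.04\pm0.03$. Then
\begin{equation}
\delta=0.04\pm0.02\;,\qquad U=12.8\pm0.4\;.
\end{equation}

Equations~(\ref{eq:ratepi}) and (\ref{eq:aEW}) give the CP-averaged branching
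ratio and the asymmetry
\begin{equation}
\Br_\EW=(3.0\pm0.6)\times10^{-9}\;,\qquad a_\EW=-(10\pm5)\%\;.
\label{eq:num}
\end{equation}
The first error is dominated by $f_+$. It includes an allowance of $4\%$ in
the amplitude for $\Delta\M$, whose leading logarithm is a $2.6\%$ effect
(Appendix~B). The branching ratio changes by less than $2\%$ over the range
(\ref{eq:Cu}), because ${\rm Re}\,\xi$ is small. The error of the asymmetry
comes from ${\rm Im}\,C_u$. The quark-level value from Eq.~(\ref{eq:ann})
would give $a_\EW=-27\%$.

These results are compared with earlier ones in Table~\ref{t:res}. If only the
up-quark loop is kept in $C_u$, Eq.~(\ref{eq:aEW}) gives $-1.6\%$, close to
the factorization value of Ref.~\cite{Me}. The increase to
Eq.~(\ref{eq:num}) comes mainly from the color-allowed term. The asymmetry
thus does not vanish in the absence of mixing, and it is negative.

\begin{table}
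\caption{Branching ratio and CP asymmetry of $B^-\to\pi^-\phi$ without
$\omega$--$\phi$ mixing. The first three rows also contain QCD-penguin terms,
which belong to $\M_g$ and account for most of the branching ratio in the
third row.}
\label{t:res}
\begin{ruledtabular}
\begin{tabular}{lcc}
Calculation & $\Br/10^{-9}$ & $a_{\rm CP}/10^{-2}$\\ \hline
Naive factorization~\cite{Me} & $3.4$ & $-1.9$\\
Modified perturbative approach~\cite{Me} & $4.4\text{--}8.5$ & $+16$\\
QCD factorization~\cite{LLW} & $11$ & $0$\\
Electroweak amplitude, Eq.~(\ref{eq:main}) & $3.0\pm0.6$ & $-10\pm5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The relation to the dilepton spectrum is more precise than
Eq.~(\ref{eq:num}). We find $\bar R=4.7\pm0.3$, close to the upper limit $5.3$
of Eq.~(\ref{eq:bound}). Therefore
\begin{equation}
\frac{\Br_\EW(B^\pm\to\pi^\pm\phi)}
{d\Br(B^\pm\to\pi^\pm\ell^+\ell^-)/dq^2|_{M_\phi^2}}
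\;\begin{cases}
=(3.2\pm0.2)~{\rm GeV}^2 & \text{in the standard model,}\\
\lesssim3.7~{\rm GeV}^2 & \text{for general $Z$ and photon penguins.}
\end{cases}
\label{eq:ratio}
\end{equation}
Equation~(\ref{eq:arel}) becomes $a_\EW\simeq0.7\,a_{\ell\ell}(M_\phi^2)$.

As an illustration we use the LHCb value
$d\Br/dq^2=(0.91^{+0.21}_{-0.20}\pm0.03)\times10^{-9}$~GeV$^{-2}$ for
$1<q^2<6$~GeV$^2$~\cite{LHCb15}. The CP-averaged spectrum is expected to be
nearly flat in this interval~\cite{HKX}. Taking the average for the value at
$M_\phi^2$ gives
\begin{equation}
\Br_\EW=(2.9\pm0.7)\times10^{-9}\;.
\end{equation}
This determination uses no form factor and agrees with Eq.~(\ref{eq:num}). The
more recent data of Ref.~\cite{LHCb26} can be inserted in the same way.

The second line of Eq.~(\ref{eq:ratio}) limits the use of $B\to\pi\phi$ as a
probe of flavor-changing $Z$ couplings, proposed for example in
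Ref.~\cite{MMG}. With the same input it gives
$\Br_\EW\lesssim3.4\times10^{-9}$ at the central value. Even the bin
$0.1<q^2<2$~GeV$^2$, where $d\Br/dq^2=1.89\times10^{-9}$~GeV$^{-2}$ includes
the $\rho$ and $\omega$ peaks, gives only $7\times10^{-9}$. Such couplings
therefore cannot produce a branching ratio of several times $10^{-8}$ through
$\M_\EW$.

The observed decay also involves $\M_g$, which contains the QCD penguins and
$\omega$--$\phi$ mixing. With the angle used above, mixing alone gives a
branching ratio of about $2.2\times10^{-8}$, compared with the measured
$(3.2\pm1.5)\times10^{-8}$~\cite{PDG}. The numbers in Eq.~(\ref{eq:num}) are
thus not predictions for the full decay.

The interference of $U$ with $C_u$ contributes
$a_\EW\Br_\EW\simeq-3\times10^{-10}$ to half the difference of the $B^-$ and
$B^+$ branching ratios, whatever the value of $\M_g$. This shifts the full
asymmetry by about $-1$ percentage point, which is comparable to the errors
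quoted in Ref.~\cite{LLW}. A prediction of the full asymmetry requires the
strong phase of $\M_g$, which we have not calculated. The mixing amplitude
itself is known to be complex~\cite{AK}.

\section{Conclusions}

We have shown that the electroweak amplitude of $B\to\pi\phi$ is a fixed
combination of the vector and axial-vector amplitudes of
$B\to\pi\ell^+\ell^-$ at the $\phi$ mass. The relation includes all strong
interactions of the $B\to\pi$ transition and all powers of $1/m_b$. The
electroweak diagrams left out are of order $\alpha\alpha_s^2$ and are
suppressed by $1/N_c^2$. The ${\cal O}(\alpha\alpha_s)$ problem considered in
Ref.~\cite{Me} is thereby reduced completely to the semileptonic amplitude,
and any improvement of the latter carries over to the nonleptonic decay.

The electroweak rate equals $(3.2\pm0.2)$~GeV$^2$ times the differential
dilepton rate, close to a sharp upper bound that also covers new $Z$ and photon
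penguins. The relation brings in a color-allowed tree contribution, which we
estimate to give the electroweak amplitude a CP asymmetry of $-(10\pm5)\%$.
Equations~(\ref{eq:main})--(\ref{eq:bound}) apply without change to
$B^0\to\pi^0\phi$ and to all helicities of $B\to\rho\phi$ and
$B\to\omega\phi$.

The gluonic amplitude, which probably dominates the charged mode, remains
undetermined. With the electroweak part fixed by semileptonic decays, a
measurement of $B^-\to\pi^-\phi$ becomes a measurement of that amplitude.

\appendix

\section{Gluon correction to the $W$ box}

We follow the method used for the weak charges of nucleons~\cite{MS,EKR}. The
complete two-loop boxes for four-quark operators were calculated in
Ref.~\cite{BGH}; only the color-singlet correction on one line is needed here.

We work in the 't~Hooft--Feynman gauge, where the Goldstone bosons do not
couple to the light-quark line. After the GIM subtraction, the loop momentum
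$k$ is of order $M_W$ or $m_t$. The $\phi$ side of the box is then the product
of two charged currents at large spacelike $k$. Its leading term contains the
current $O^\mu=\bar q\gamma^\mu(1-\gamma_5)q$:
\begin{equation}
t^{\mu\nu}\propto\frac{1}{k^2}
\left[W^{\mu\nu}+\kappa_1S^{\mu\nu}\pm\kappa_3E^{\mu\nu}\right],
\end{equation}
where
\begin{align}
W^{\mu\nu}&=k^\mu O^\nu+k^\nu O^\mu-\frac{k^\mu k^\nu}{k^2}\,k\cdot O\;,
\nonumber\\
S^{\mu\nu}&=-\left(g^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\right)k\cdot O\;,\qquad
E^{\mu\nu}=i\varepsilon^{\mu\nu\alpha\beta}k_\alpha O_\beta\;.
\end{align}
The sign of the last term depends on $T_3$. For a free fermion
$\kappa_1=\kappa_3=1$, as follows from reducing the product of three Dirac
matrices.

The tensors $S$ and $E$ are transverse, and $k_\mu t^{\mu\nu}$ is fixed by
current algebra. Hence $W$ receives no correction. The coefficients $\kappa_1$
and $\kappa_3$ multiply the spin-one terms of the forward amplitudes $T_1$ and
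$T_3$. They are therefore those of the unpolarized Bjorken and the
Gross--Llewellyn Smith sum rules~\cite{BBDM}:
\begin{equation}
\kappa_1=1-\frac{2\alpha_s}{3\pi}\;,\qquad \kappa_3=1-\frac{\alpha_s}{\pi}\;.
\end{equation}

At lowest order the $b\to d$ line supplies the same three tensors, built from
$O'^\mu=\bar d\gamma^\mu(1-\gamma_5)b$ and multiplied by a common function of
$k^2$. Different tensors are orthogonal, and
\begin{gather}
W\cdot W'=2k^2\,O\cdot O'-(k\cdot O)(k\cdot O')\;,\qquad
S\cdot S'=3(k\cdot O)(k\cdot O')\;,\nonumber\\
E\cdot E'=2\left[k^2\,O\cdot O'-(k\cdot O)(k\cdot O')\right].
\end{gather}
After averaging over the direction of $k$, these equal $7$, $3$, and $6$ times
$k^2\,O\cdot O'/4$. The box is thus proportional to $7+3\kappa_1\mp6\kappa_3$.

The free values are $4$ and $16$. They reproduce the terms $B_0$ in $Y_t$ and
$4B_0$ in $X_t$, which identifies the sign for each $T_3$. The correction
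factors are
\begin{align}
\frac{7+3\kappa_1-6\kappa_3}{4}&=1+\frac{\alpha_s}{\pi}
&&(T_3=-1/2)\;,\nonumber\\
\frac{7+3\kappa_1+6\kappa_3}{16}&=1-\frac{\alpha_s}{2\pi}
&&(T_3=+1/2)\;.
\end{align}
The first is Eq.~(\ref{eq:box}). The correction to $t^{\mu\nu}$ is transverse,
so it does not depend on the gauge of the $W$ propagators.

As a check, the same factors give for the $WW$ box in the weak charge of the
proton
\begin{equation}
2\cdot4\left(1-\frac{\alpha_s}{2\pi}\right)-\left(1+\frac{\alpha_s}{\pi}\right)
=2+5\left(1-\frac{\alpha_s}{\pi}\right),
\end{equation}
which is the result of Ref.~\cite{EKR}.

\section{Renormalization-group check}

We verify properties (i)--(iii) for the leading logarithms. Let
$\hat c_3=c_3-c_9/2$, $\hat c_4=c_4-c_{10}/2$, $\hat c_5=c_5-c_7/2$, and
$\hat c_6=c_6-c_8/2$ be the coefficients of the operators with an $s\bar s$
pair. Define the singlet and octet combinations
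\begin{equation}
\sigma=\hat c_3+\hat c_5+\frac{\hat c_4+\hat c_6}{N_c}\;,\qquad
o_\pm=\hat c_4\pm\hat c_6\;,
\end{equation}
and let $dt=(\alpha_s/4\pi)\,d\ln\mu$, with $t=0$ at $\mu=M_W$. We omit the
QED mixing, which belongs to $\M_\EW$.

Gluon-penguin insertions contribute only to $o_+$. The other entries of the
one-loop anomalous dimension matrix~\cite{BBL} are
\begin{align}
\frac{d\hat c_3}{dt}&=-\frac{6}{N_c}\hat c_3+6\hat c_4\;,&
\frac{d\hat c_4}{dt}&=6\hat c_3-\frac{6}{N_c}\hat c_4\;,\nonumber\\
\frac{d\hat c_5}{dt}&=\frac{6}{N_c}\hat c_5\;,&
\frac{d\hat c_6}{dt}&=-6\hat c_5-\frac{6(N_c^2-1)}{N_c}\hat c_6\;.
\end{align}
It follows that
\begin{equation}
\frac{d\sigma}{dt}=6\left(1-\frac{1}{N_c^2}\right)o_-\;,\qquad
\frac{do_-}{dt}=6\sigma-3N_c\,o_-+\frac{3(N_c^2-4)}{N_c}\,o_+\;.
\end{equation}

Initially $\sigma=\sigma_0={\cal O}(\alpha)$ and $o_\pm=0$. The tree operator
generates $o_+=4t/3+\dots$. Integrating, we find
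\begin{equation}
\sigma=\sigma_0\left[1+18\left(1-\frac{1}{N_c^2}\right)t^2+\dots\right]
+\frac{4(N_c^2-1)(N_c^2-4)}{N_c^3}\,t^3+\dots\;.
\end{equation}
The EW term has no correction of first order. Its second-order correction is
of order $1/N_c^2$, because $t\sim1/N_c$ at fixed $\alpha_sN_c$. For
$t\simeq-0.04$ at $\mu=m_b$ it amounts to $2.6\%$. The gluonic term begins at
third order and carries the factor $(N_c^2-1)(N_c^2-4)$ of
$d^{abc}d^{abc}$, as expected for three gluons in a state that is odd under
charge conjugation.

\end{document}
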